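# Robustly Self-Ordered Graphs from Two Rotations of a Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *robustly self-ordered* if every permutation of its vertices changes a number of edges proportional to the number of vertices it moves. The main theorem of Goldreich and Wigderson (TheoretiCS, 2022) provides such graphs that are regular, of constant degree, and locally constructible.

We give a short proof of this theorem, for every degree $d\ge5$ and every sufficiently large admissible number of vertices. It uses no expanders, codes or probabilistic arguments. Its core is a count on a square grid: under an approximate symmetry, a certain set must contain both a third and a quarter of the moved points, so few points move.

The graphs turn out to be expanders, and a variant has connected components of logarithmic size. The same count also yields the dense robustly self-ordered graphs of Goldreich and Wigderson, without non-malleable extractors.

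## 1 Introduction

Let $G=(W,E)$ be a simple graph and $\mu$ a permutation of $W$, and write $\mu(E)=\{\{\mu(u),\mu(w)\}:\{u,w\}\in E\}$. A map *moves* a point if it does not fix it, and $\mathrm{mov}(\mu)$ is the number of points moved by $\mu$. A graph is asymmetric if $\mu(E)\ne E$ whenever $\mathrm{mov}(\mu)>0$. Goldreich and Wigderson [GW] studied the following quantitative form of this condition.

**Definition 1.1 (robust self-ordering [GW]).** The graph $G$ is *$\gamma$-robustly self-ordered* if $|E\,\triangle\,\mu(E)|\ge\gamma\cdot\mathrm{mov}(\mu)$ for every permutation $\mu$ of $W$.

### 1.1 Robustly self-ordered bounded-degree graphs

#### 1.1.1 The main result

We reprove the main theorem of [GW, Thm. 1.3], including the two refinements stated after it there.

**Theorem 1.2 (bounded-degree graphs).** *For every constant $d\ge5$ there is $\gamma>0$ such that the following holds. For every sufficiently large $n$ with $nd$ even, there is a $d$-regular $\gamma$-robustly self-ordered graph $G_n$ on $[n]$. Given $n$ and a vertex, its neighbors can be found in $\mathrm{poly}(\log n)$ time.*

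*Furthermore, the graphs can be taken to be expanders, or to have connected components of size $O(\log n)$.*

Some restriction on $n$ is unavoidable, since the only $d$-regular graph on $d+1$ vertices is a clique.

The first part of the theorem is proved from scratch. The furthermore part uses two classical results, the expansion of the Margulis graphs and the existence of explicit good codes. As in [GW], we also show that a vertex of a relabeled copy of $G_n$ can be identified in $\mathrm{poly}(\log n)$ time.

#### 1.1.2 Techniques

**Earlier proofs.** The *direct construction* of [GW, Sec. 3] needs permutations whose action on pairs of points is expanding. It obtains them from expanding generators of $\mathrm{SL}_2(p)$, which ties the size of the graph to a prime. Directions and colors are then removed by two transformations, the second of which uses asymmetric regular gadgets supplied by [B].

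The *three-step construction* of [GW, Sec. 4] starts with a probabilistic existence proof and an exhaustive search. It then enlarges the graph twice, using expanders and families of far-apart permutations. A third route in [GW] passes through dense graphs. We know of no other proof.

**A third versus a quarter.** Cut the $m\times m$ grid along a diagonal, and color the two triangles differently. Let $\rho$ turn the square by a quarter of a turn, and let $\tau$ cyclically permute the three barycentric coordinates in each triangle.

Suppose that a map $\nu$ preserves the colors and commutes with $\rho$ and $\tau$. The displacement $\nu(v)-v$ is an integer vector, and it is transported by the linear parts of $\rho$ and $\tau$. A half-open quadrant tiles the punctured plane with four copies under the first linear map, and with three copies under the second. So the points whose displacement lies in this quadrant make up both a quarter and a third of the moved points, and hence nothing moves. Each violation of the hypothesis changes this count by a constant, which gives robustness.

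**Rings.** To get an ordinary graph, we replace each grid point by an explicit circulant graph of constant size, called a *ring*. The length of the ring records the color, and the slack in the lengths lets us reach any $n$. This single step removes colors and directions and makes the graph $d$-regular.

### 1.2 Robustly self-ordered dense graphs

The second construction theorem of [GW, Thm. 1.4] is proved there using the non-malleable two-source extractors of [CGL]. We derive it from the grid count and a Hadamard matrix.

**Theorem 1.3 (dense graphs).** *For every sufficiently large $n$ there is an $\Omega(n)$-robustly self-ordered graph on $[n]$ whose adjacency predicate is computable in $\mathrm{poly}(\log n)$ time.*

The idea is to represent a permutation $\pi$ by giving a copy of $v$ and a copy of $\pi(v)$ the same neighbors in a designated block of vertices.

### 1.3 Perspective

Robust asymmetry of random graphs was studied by O'Donnell, Wright, Wu and Zhou [OWWZ] and by Feige [Fe].

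The closest earlier work is the direct construction of [GW], from which we take the idea of following the pair $(v,\nu(v))$ along the edges. We keep only the difference of the pair, and this removes the need for an expansion theorem.

The count itself is modeled on Hausdorff's paradox [H], which plays rotations of orders two and three against each other. The underlying fact, that $\mathrm{SL}_2(\mathbb Z)$ has no almost invariant distribution on $\mathbb Z^2\setminus\{0\}$, is classical. It drives the analysis of the Margulis expanders on the Fourier side [GG]; for a proof using half-open quadrants see Lee [L], who follows Linial and London [LL]. In ergodic theory, Ioana [I] studies the rigidity of $\mathrm{SL}_2(\mathbb Z)$ acting on the torus by mapping pairs of nearby points to the projective line. Theorem 2.2 below is a finite, elementary relative of that argument.

Replacing colors by gadgets goes back to Frucht [Fr]. From [GW] we also borrow the use of codewords to tell small components apart and, in the dense case, the use of degree gaps and inner products.

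### 1.4 Roadmap and notation

Sections 2 and 3 prove the first part of Theorem 1.2, and Section 4 proves the refinements. Section 5 proves Theorem 1.3 and depends only on Section 2.

We write $\Gamma(u)$ for the set of neighbors of $u$. Given a permutation $\mu$ of the vertices, let
$$D=|E\,\triangle\,\mu(E)|\qquad\text{and}\qquad e(u)=|\mu(\Gamma(u))\,\triangle\,\Gamma(\mu(u))|.$$
Since $e(u)$ counts the pairs in $E\,\triangle\,\mu(E)$ that contain $\mu(u)$, we have
$$\sum_u e(u)=2D.\tag{1}$$

# Part I. The Case of Bounded-Degree Graphs

## 2 The Colored Grid

We first work with colored sets on which a few permutations act.

**Definition 2.1 (good and bad points).** Let $V$ be a finite set with a coloring and a list of permutations, and let $\nu:V\to V$ be any map. A point $v$ is *good* for $\nu$ if $\nu(v)$ has the same color as $v$, and $\nu(\pi(v))=\pi(\nu(v))$ for every $\pi$ in the list. Otherwise $v$ is *bad*.

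Let $Q=\{0,\dots,m-1\}^2\subset\mathbb Z^2$. Color $(x,y)$ by $\chi(x,y)=0$ if $x+y<m$ (a *lower* point), and by $\chi(x,y)=1$ otherwise (an *upper* point). Define
$$\rho(x,y)=(y,\;m-1-x),\qquad \tau(x,y)=\bigl(y,\;m-1-x-y+m\cdot\chi(x,y)\bigr).$$
Both maps send $Q$ to $Q$. Modulo $m$ they are $(y,-1-x)$ and $(y,-1-x-y)$, so they are permutations.

**Theorem 2.2 (the grid is robust).** *If a map $\nu:Q\to Q$ has $\beta$ bad points with respect to $\chi$, $\rho$ and $\tau$, then $\mathrm{mov}(\nu)\le35\beta$.*

*Proof.* Let $f(v)=\nu(v)-v\in\mathbb Z^2$, and let
$$T=\{v: f(v)\ne0\},\qquad P=\{v: f(v)=(a,b)\text{ with }a>0\ge b\}\subseteq T.$$
If $v$ is good and $f(v)=(a,b)$, then
$$f(\rho v)=\rho(\nu v)-\rho(v)=(b,-a),\qquad f(\tau v)=\tau(\nu v)-\tau(v)=(b,-a-b).$$
In the second equation the terms $m\cdot\chi$ cancel, because $v$ and $\nu(v)$ have the same color.

**$P$ is about a third of $T$.** Suppose that $v\in T$, and that $v$ and $\tau v$ are good. The values of $f$ at $v,\tau v,\tau^2v$ are then $(a,b),(b,c),(c,a)$, where $a+b+c=0$. The cyclic sequence $a,b,c$ has a positive entry and a negative entry. So there is exactly one place in it where a positive entry is followed by a non-positive one. Thus exactly one of $v,\tau v,\tau^2v$ lies in $P$.

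At most $2\beta$ points of $T$ were excluded. Since $\tau$ is a permutation,
$$3|P|=\sum_{v\in Q}\,\sum_{j=0}^{2}\mathbf 1_P(\tau^jv)\;\ge\;|T|-2\beta.$$

**$P$ is about a quarter of $T$.** Suppose that $v,\rho v,\rho^2v$ are good. The values of $f$ at $v,\rho v,\rho^2v,\rho^3v$ are then the four rotations of $f(v)$ by right angles. So exactly one of these four points lies in $P$ if $v\in T$, and none does otherwise.

At most $3\beta$ points $v$ were excluded, and for each of them the number of such points in $P$ is at most $\mathbf 1_T(v)+3$. Hence
$$4|P|=\sum_{v\in Q}\,\sum_{j=0}^{3}\mathbf 1_P(\rho^jv)\;\le\;|T|+9\beta.$$

Together, $4(|T|-2\beta)\le12|P|\le3(|T|+9\beta)$, which gives $|T|\le35\beta$. ∎

**Digest.** The color records whether $\tau$ wraps around. This one bit makes the displacements obey linear rules over the integers, where they have signs, and not just modulo $m$.

## 3 From the Grid to Regular Graphs

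Fix $d\ge5$. Let $t=\lfloor(d-1)/2\rfloor\ge2$, $\ell=2d+1$ and $(p_1,p_2,p_3)=(0,2,6)$.

### 3.1 The transformation

**Construction 3.1 (ring graphs).** We are given a finite set $V$, three permutations $\pi_1,\pi_2,\pi_3$ of $V$ without fixed points, and a *length* $s(v)\in\{8d,\dots,22d\}$ for each $v\in V$. If $d$ is odd, all lengths must be even.

The *ring* of $v$ consists of the vertices $(v,i)$ for $i\in\mathbb Z_{s(v)}$. The edges are defined as follows.

1. *Short edges.* Join $(v,i)$ to $(v,i+j)$ for all $i$ and $1\le j\le t$. The edges with $j=1$ form the *cycle* of the ring.
2. *Chords.* Join $(v,i)$ to $(v,i+\ell)$, for all $i$ if $d$ is even, and for all even $i$ if $d$ is odd.
3. *Links.* For each $v$ and $k\in\{1,2,3\}$, delete the chord from $(v,p_k)$ to $(v,p_k+\ell)$, and join $(v,p_k)$ to $(\pi_k(v),p_k+\ell)$ instead.

The graph is simple and $d$-regular. Indeed, each vertex has $2t$ short edges. It receives two chords if $d$ is even, and one if $d$ is odd (because $\ell$ is odd). In Step 3, each vertex in one of the six positions
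$$\Pi=\{0,\,2,\,6,\,\ell,\,\ell+2,\,\ell+6\}$$
trades one chord for one link, and this link leaves its ring.

**Lemma 3.2 (from vertices to points).** *For every permutation $\mu$ of the vertices of a ring graph, there is a map $\nu:V\to V$ that has at most $8D$ bad points, with respect to the coloring $s$ and $\pi_1,\pi_2,\pi_3$, and satisfies*
$$\mathrm{mov}(\mu)\le22d\cdot(\mathrm{mov}(\nu)+2D).$$

*Proof.* We first show that the position of a vertex in its ring can be recognized from the graph.

**The cycle edges are exactly the edges lying in $2t-2$ triangles.** A triangle that is not contained in one ring would have a vertex with two links, so there is none.

Inside a ring, the three signed jumps of a triangle sum to zero over the integers, because $s(v)>3\ell$. So the longest jump is the sum of the other two in absolute value. It cannot be $\ell$, since the other two would add up to at most $2t<\ell$ or to more than $\ell$.

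Hence triangles consist of short edges. A short edge with jump $j$ lies in $2t-1-j$ triangles, and $2t-2>0$.

**No nontrivial rotation or reflection of a cycle preserves $\Pi$.** The gaps between consecutive positions of $\Pi$ are $2,\,4,\,\ell-6,\,2,\,4,\,s(v)-\ell-6$. The last gap is strictly the longest, so a symmetry must preserve it. This rules out nontrivial rotations. A reflection would have to exchange the two gaps next to it, which have lengths $4$ and $2$.

**Defining $\nu$.** Call $v$ *intact* if $\mu(\Gamma(u))=\Gamma(\mu(u))$ for every vertex $u$ of its ring. By (1), at most $2D$ points are not intact.

Let $v$ be intact. Then $\mu$ maps each edge of its ring to an edge that lies in the same number of triangles. So $\mu$ maps the cycle of $v$ onto the cycle of some point, which we call $\nu(v)$. In particular, $s(\nu(v))=s(v)$, and $\mu$ acts on the positions as a rotation or a reflection. It preserves $\Pi$, the set of positions having a neighbor outside the ring. Therefore
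$$\mu(v,i)=(\nu(v),i)\quad\text{for all }i.$$
For points that are not intact, set $\nu(v)=v$. Every vertex moved by $\mu$ lies in the ring of a point that is moved by $\nu$ or is not intact. This gives the bound on $\mathrm{mov}(\mu)$.

**Counting bad points.** If $v$ and $\pi_k(v)$ are intact, then $\mu$ maps the link at $(v,p_k)$ to an edge between $(\nu(v),p_k)$ and $(\nu(\pi_kv),p_k+\ell)$. The only neighbor of $(\nu(v),p_k)$ in position $p_k+\ell$ lies in the ring of $\pi_k(\nu v)$. So $\nu(\pi_kv)=\pi_k(\nu v)$.

Thus $v$ is good whenever $v,\pi_1v,\pi_2v,\pi_3v$ are all intact, and at most $8D$ points are bad. ∎

### 3.2 Proof of the first part of Theorem 1.2

Let $m$ be the largest multiple of $6$ with $10dm^2\le n$. For large $n$,
$$10dm^2\le n\le11dm^2.\tag{2}$$
We apply Construction 3.1 to $V=Q$ with the permutations $\rho$, $\tau$ and $\sigma(x,y)=(x+1\bmod m,\;y)$. None of them has a fixed point: for $\rho$ this would require $2x\equiv-1\pmod m$, and for $\tau$ it would require $3x\equiv-1\pmod m$.

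Give each upper point length $8d$. Divide the remaining vertices among the lower points as evenly as possible, in pairs if $d$ is odd (in which case $n$ is even). More than half of the points are lower, so by (2) their lengths lie in $[10d,22d]$. The resulting graph $G_n$ is $d$-regular and has exactly $n$ vertices.

**Robustness.** Given $\mu$, take the map $\nu$ of Lemma 3.2. The length of a point determines its color $\chi$, so $\nu$ has at most $8D$ bad points in the sense of Theorem 2.2. Hence
$$\mathrm{mov}(\mu)\le22d\cdot(35\cdot8D+2D)=6204\,d\cdot D.$$

**Local constructibility.** Number the vertices ring by ring. List the lower points and then the upper points, each in lexicographic order, and give the longer lengths to the first lower points. The number of vertices preceding a given ring is then given by a simple arithmetic formula. So binary search translates between a name in $[n]$ and a pair $(v,i)$ in $\mathrm{poly}(\log n)$ time. The neighbors of $(v,i)$ are found by evaluating $\rho,\tau,\sigma$ and their inverses. ∎

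## 4 Additional Features

This section uses the following two results.

**Fact 4.1 (Margulis [M], Gabber and Galil [GG]; see [L, Sec. 2]).** *There is $h_0>0$ such that the following holds for every $m\ge2$ and every $A\subseteq\mathbb Z_m^2$ with $|A|\le m^2/2$. One of the maps sending $(x,y)$ to $(x+1,y)$, $(x,y+1)$, $(x+y,y)$ or $(x,x+y)$ sends at least $h_0|A|$ points of $A$ outside $A$.*

**Fact 4.2 (Justesen [J]).** *For some constant $c$ there are linear codes $C:\{0,1\}^k\to\{0,1\}^{ck}$, one for each $k$, that have distance $\Omega(k)$ and are computable in $\mathrm{poly}(k)$ time.*

### 4.1 Expansion

For $A\subseteq Q$, let $\partial A$ be the number of pairs $(v,\pi)$ with $v\in A$, $\pi\in\{\rho,\tau,\sigma\}$ and $\pi(v)\notin A$. Put $\lambda=\rho^{-1}\tau$. Modulo $m$,
$$\lambda(x,y)=(x+y,y),\qquad \rho^{-1}\sigma\rho(x,y)=(x,y+1),\qquad \rho^{-1}\lambda^{-1}\rho(x,y)=(x,x+y+1).$$
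So each map in Fact 4.1 is a word of constant length in $\rho,\tau,\sigma$ and their inverses. The quantity $|g(A)\setminus A|$ is subadditive under composition of permutations $g$, and is unchanged by inversion. Hence, for some constant $h>0$,
$$\partial A\ge h|A|\quad\text{whenever }|A|\le m^2/2.\tag{3}$$

**Proposition 4.3 (expansion).** *The graphs $G_n$ of Section 3.2 are expanders.*

*Proof.* Consider a cut crossed by $k$ edges. It splits at most $k$ rings. Choose the side that contains fewer whole rings, and let $A$ be the set of their points.

Each pair counted by $\partial A$ gives a link that either crosses the cut or ends at one of the three positions $\ell,\ell+2,\ell+6$ of a split ring. By (3), $h|A|\le4k$. So the chosen side has at most $22d(|A|+k)=O(k)$ vertices. ∎

### 4.2 Small connected components

The next proposition completes the proof of Theorem 1.2.

**Proposition 4.4 (small components).** *The first part of Theorem 1.2 also holds with graphs whose connected components have size $O(\log n)$.*

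*Proof.* We use many small grids and write a different codeword on each.

**The construction.** Let $k=\lceil\log_2n\rceil$. Let $m$ be the least multiple of $6$ for which the number of upper points, $m(m-1)/2$, is at least $ck$. Thus $m^2=\Theta(\log n)$.

Split $n$ as evenly as possible into $M=\lfloor n/(10dm^2)\rfloor$ parts $n_1,\dots,n_M$, all even if $d$ is odd. For large $n$, each part satisfies (2). Let $z^j$ be the codeword $C(j)$, padded with zeros and indexed by the upper points. Distinct words differ in at least $\delta m^2$ places, for a constant $\delta>0$.

The $j$-th component is built on $n_j$ vertices as in Section 3.2, except that an upper point $v$ gets length $8d+2z^j_v$. These lengths are below $10d$, and the lower lengths still lie in $[10d,22d]$. The neighbors of a vertex can again be found in $\mathrm{poly}(\log n)$ time.

**The analysis.** The union of the components is a ring graph over $[M]\times Q$. By Lemma 3.2, it suffices to prove the following for every map $\nu$ of this set to itself: if the $j$-th copy of $Q$ contains $\beta$ bad points, then it contains $O(\beta)$ moved points.

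Fix $j$, and write $\nu(j,v)=(\kappa(v),\nu_j(v))$. If $(j,v)$ is good for $\nu$, then $v$ is good for $\nu_j$. So $\nu_j$ moves at most $35\beta$ points, by Theorem 2.2.

Moreover, if $(j,v)$ is good, then $\kappa$ takes the same value at $v,\rho v,\tau v,\sigma v$. So the sets $A_i=\kappa^{-1}(i)$ satisfy $\sum_i\partial A_i\le3\beta$. By (3), those of size at most $m^2/2$ contain at most $3\beta/h$ points in total. At most one set is larger.

*Case 1: there is no larger set, or it is $A_j$.* Then $\nu$ moves at most $(35+3/h)\beta$ points of the $j$-th copy.

*Case 2: the larger set is $A_i$, with $i\ne j$.* Consider an upper point $v$ with $z^i_v\ne z^j_v$. If $v\in A_i$ and $\nu_j(v)=v$, then $\nu$ changes the length of $(j,v)$, so $(j,v)$ is bad. Hence $\delta m^2\le(3/h+35+1)\beta$, and the whole copy has $O(\beta)$ points. ∎

### 4.3 Local self-ordering

The following task was introduced in [GW, Sec. 4.4] and studied further in [G].

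**Proposition 4.5 (local self-ordering).** *For both families, there is a $\mathrm{poly}(\log n)$-time algorithm that, given $n$, neighbor queries to a relabeled copy of the graph, and a vertex of that copy, finds the original name of the vertex.*

*Proof.* By the proof of Lemma 3.2, a constant number of queries reveals the ring of the vertex, its position in the ring, and the color of the underlying point $v$. They also lead to the rings of $\rho^{\pm1}(v)$ and $\tau^{\pm1}(v)$.

To find $v$, follow a word in $\rho^{\pm1},\tau^{\pm1}$ and read the colors along the way. This expresses the endpoint as a known affine function of $v$ over the integers. The word $w=\lambda\rho^{-1}\lambda^{-1}\rho$ has linear part $L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.

Let $k=\lceil\log_2 2m\rceil$. Since $\det L=1$ and $L$ has an eigenvalue above $2$, we have $L^k+L^{-k}=qI$, where $q=\mathrm{tr}(L^k)>2m$. Thus $w^k(v)+w^{-k}(v)=qv+b$ for a known vector $b$. Both coordinates of the left side lie in $[0,2m)$, and this determines $v$.

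In the family of Proposition 4.4, we also explore the whole component, read $z^j$, and recover $j$ by Gaussian elimination. ∎

# Part II. The Case of Dense Graphs

## 5 Representing Permutations by Shared Neighborhoods

Let $m\ge4$ be a power of two such that $N=m^2$ satisfies $64N\le n<256N$. Reading the coordinates of points of $Q$ as bit strings, define the symmetric matrix
$$H(u,w)=\langle u_1\oplus w_1,\;u_2\oplus w_2\rangle\bmod2\qquad(u,w\in Q).$$
Each row has $(N-m)/2$ ones. The sum of two distinct rows is a non-constant affine function over $\mathrm{GF}(2)$, so they differ in $N/2$ places. Hence:

$(*)$ *Each row of $H$ differs in at least $N/3$ places from every other row, and from both constant vectors.*

**Construction 5.1 (the dense graph).** Cut $[n]$ into consecutive blocks $X,X',Y_0,Y_1,Y_2,Z_1,\dots,Z_r$ of size $N$, each identified with $Q$. The last block may be incomplete, and $59\le r\le251$. Put $Z_0=X'$ and $(\pi_0,\pi_1,\pi_2)=(\mathrm{id},\rho,\tau)$.

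1. Join $y\in Y_i$ to $x\in X'$ if $H(x,y)=1$, and to $x\in X$ if $H(\pi_i(x),y)=1$.
2. For $j\ge1$, join $u\in Z_j$ to $w\in Z_{j-1}$ if $H(u,w)=1$.
3. Let the *classes* $K_1,\dots,K_6$ be the lower points of $X$, the upper points of $X$, and the blocks $X',Y_0,Y_1,Y_2$. Join every vertex of $K_c$ to all of $Z_2,\dots,Z_{8c+1}$.

The first item represents the permutations. The other two serve to separate the degrees and to reach exactly $n$ vertices. Adjacency is clearly computable in $\mathrm{poly}(\log n)$ time.

*Proof of Theorem 1.3.* Fix a permutation $\mu$, and call a vertex $u$ *steady* if $e(u)<N/12$. By (1), the number $\beta$ of unsteady vertices is at most $24D/N$. So it suffices to show that $\mathrm{mov}(\mu)=O(\beta)$. We may assume that $\beta\le N/500$, since otherwise $n=O(\beta)$.

**Step 1: steady vertices stay in their class.** Regard $K_0=Z_1\cup\dots\cup Z_r$ as a seventh class. Degrees in $K_0$ are at most $7N$, and for $c\ge1$ degrees in $K_c$ lie in $[8cN,(8c+4)N]$. The degrees of $u$ and $\mu(u)$ differ by at most $e(u)$, so a steady vertex stays in its class. In particular, $|Y_i\setminus\mu(Y_i)|\le\beta$.

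**Step 2: few vertices of $X$ and $X'$ move.** Call a point $x\in Q$ steady if its copies in $X$ and $X'$ are both steady. In this case, let $\nu(x)$ and $\nu'(x)$ be the points to which $\mu$ sends these two copies. For the other points, of which there are at most $\beta$, set $\nu(x)=x$.

Suppose that $x$ and $\pi_i(x)$ are steady. The vertices $x\in X$ and $\pi_i(x)\in X'$ have the same neighbors in $Y_i$. So the neighborhoods in $Y_i$ of their images differ in fewer than $2\cdot N/12+\beta<N/3$ places. These neighborhoods are the rows $\pi_i(\nu x)$ and $\nu'(\pi_ix)$ of $H$. By $(*)$,
$$\pi_i(\nu x)=\nu'(\pi_ix).$$
The case $i=0$ shows that $\nu'=\nu$ on steady points. The other two cases, together with Step 1, show that $x$ is good for $\nu$ whenever $x,\rho x,\tau x$ are steady.

By Theorem 2.2, $\mathrm{mov}(\nu)\le105\beta$. So each of $X$ and $X'$ contains at most $106\beta<N/4$ moved vertices.

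**Step 3: few other vertices move.** Let $A$ be one of $Z_0,\dots,Z_{r-1}$, and suppose that it contains at most $N/4$ moved vertices. Let $u$ be a steady vertex whose neighborhood in $A$ is a row of $H$.

The sets $\Gamma(u)$ and $\mu(\Gamma(u))$ agree on the fixed points of $\mu$. So $\Gamma(u)$ and $\Gamma(\mu(u))$ differ on $A$ in fewer than $N/4+N/12=N/3$ places. The neighborhood in $A$ of any vertex is a row of $H$, the empty set, or all of $A$. By $(*)$, the vertices $u$ and $\mu(u)$ have the same row.

Taking $A=X'$ and using Step 1, we see that every steady vertex of $Y_i$ is fixed.

Next take $u\in Z_j$ and $A=Z_{j-1}$. The vertex $\mu(u)$ lies in $K_0$ and has the same row as $u$. So either $\mu(u)=u$, or $j\ge3$ and $\mu(u)$ is the copy of $u$ in $Z_{j-2}$. In the latter case that copy is itself moved. By induction on $j$, the number of moved vertices in $Z_j$ is at most the number of unsteady vertices in $Z_1\cup\dots\cup Z_j$. This is at most $\beta\le N/4$, so the induction continues.

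Thus each of the at most $256$ blocks contains at most $106\beta$ moved vertices, and $\mathrm{mov}(\mu)=O(\beta)=O(D/n)$. ∎
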